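\documentclass[oneside,english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sq}{\mathsf{Sq}}
\newcommand{\Cu}{\mathsf{Cu}}
\newcommand{\define}[1]{\textbf{#1}}

\title{Free strongly irreducible subshifts and groups of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

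\begin{abstract}
A subshift is strongly irreducible if patterns on distant sets can always be glued, and free if none of its configurations has a nontrivial symmetry. We prove that an infinite finitely generated group of polynomial growth carries a subshift with both properties if and only if it is not virtually cyclic. More generally, such a subshift exists on every finitely generated group whose second center contains $\ZZ^2$, for instance on $\ZZ^2\times H$ for an arbitrary finitely generated group $H$, and on no group with more than one end. We also give sofic examples, and examples on free Burnside groups.
\end{abstract}

\maketitle

\section{Introduction}

Gluing properties are the classical source of periodic points in symbolic dynamics. Among the strongest is strong irreducibility, which asks that any two admissible patterns, of any shape, occur together as soon as their supports are a fixed distance apart. On $\ZZ$ it forces periodic points to be dense, by a theorem of Bertrand~\cite{Ber}; see also~\cite{CSC}, where the result is attributed to Weiss. The same holds for subshifts of finite type (SFTs) on $\ZZ^2$~\cite{Lig}. Over general groups, strongly irreducible subshifts are an important tool in the study of disjointness~\cite{GTWZ}, and their periodic points are tied to the residual finiteness of automorphism groups~\cite{Sal}.

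At the other extreme are the free subshifts, in which every configuration has trivial stabilizer. Every countable group carries one~\cite{GJS,ABT}. Freeness is in tension with strong irreducibility. It imposes infinitely many constraints, of unbounded range, and a gap of fixed width must be able to repair all of them at once. Hochman~\cite{Hoc} showed that such a repair is possible in the plane, by constructing a strongly irreducible $\ZZ^2$-subshift without finite orbits. The theorems of Bertrand and Hochman leave the following problem open.

\begin{question}\label{q:main}
Which finitely generated groups carry a free strongly irreducible subshift?
\end{question}

The absence of finite orbits passes from a subgroup to the whole group, by placing independent configurations on the cosets. Freeness does not pass in this way, since the procedure puts no constraint on a cyclic subgroup which meets every conjugate of the given subgroup trivially. In the discrete Heisenberg group, for example, every abelian subgroup has cyclic image in the abelianization. Hence no finite collection of subshifts on copies of $\ZZ^2$ can deal with all elements.

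In this article we answer Question~\ref{q:main} for all groups of polynomial growth and for all groups with more than one end. We do not answer it for every one-ended group. Recall that the second center of a group $G$ is the preimage in $G$ of the center of $G/Z(G)$. Our main construction is the following.

\begin{maintheorem}\label{thm:A}
Let $G$ be a finitely generated group whose second center contains a subgroup isomorphic to $\ZZ^2$. Then $G$ carries a free strongly irreducible subshift on $17$ symbols.
\end{maintheorem}

There is no assumption on growth, torsion or presentation. The theorem applies to all noncyclic finitely generated torsion-free nilpotent groups, and to their direct products with arbitrary finitely generated groups. In particular, every finitely generated group is a direct factor of a group with a free strongly irreducible subshift.

In the opposite direction, we extend Bertrand's synchronization argument to obtain an obstruction. It is the counterpart, without any finite type assumption, of Cohen's theorem that groups with more than one end have no free SFT~\cite{Coh}.

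\begin{maintheorem}\label{thm:B}
Let $G$ be a finitely generated group with at least two ends. In every strongly irreducible $G$-subshift, the configurations which are fixed by some element of infinite order are dense.
\end{maintheorem}

Together, these results give the classification.

\begin{maintheorem}\label{thm:C}
An infinite finitely generated group of polynomial growth carries a free strongly irreducible subshift if and only if it is not virtually cyclic.
\end{maintheorem}

The strategy behind Theorem~\ref{thm:A} is due to Hochman~\cite{Hoc}: a configuration comes with a hidden certificate, which designates at every scale some pairs of sites carrying different symbols, and a pair that is destroyed by gluing is moved into the gap. The difficulty is to prevent pairs of many scales from accumulating at one site after repeated gluings. Our way of doing so uses no planar topology. Each pair is attached to a sequence of rectangular grids mapped into $G$, and it reserves one row or column of each. The grids of different pairs need not be parallel, but all their columns run along the same central subgroup, and this is enough to compare them. For $G=\ZZ^2$ we obtain in particular a short proof of Hochman's theorem.

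\subsection{Paper organization}
Section~\ref{sec:prelim} fixes the terminology. In Section~\ref{sec:cert} we define certificates and prove two counting lemmas. In Section~\ref{sec:glue} we glue certificates and deduce Theorem~\ref{thm:A}. Theorems~\ref{thm:B} and~\ref{thm:C} are proved in Section~\ref{sec:ends}. Section~\ref{sec:examples} contains sofic examples, torsion examples and the cases that we leave open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Shift spaces}

Let $G$ be a group with a finite symmetric generating set $S$ and left-invariant word metric $d$. Two elements are \define{adjacent} if their distance is at most $1$, and a \define{path} is a sequence in which consecutive terms are adjacent. For sets, $d(E,F)>K$ means that $d(u,v)>K$ for all $u\in E$ and $v\in F$.

For a finite alphabet $A$, the group acts on $A^G$ by $(\gamma x)(u)=x(\gamma^{-1}u)$. Thus $\gamma$ fixes $x$ if and only if $x(\gamma u)=x(u)$ for all $u\in G$. A \define{subshift} is a nonempty closed invariant subset of $A^G$. It is an \define{SFT} if it is defined by finitely many forbidden patterns, and \define{sofic} if it is the image of an SFT by a continuous equivariant map. It is \define{free} if no $\gamma\neq 1$ fixes any of its configurations.

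\begin{definition}
A subshift $X\subset A^G$ is \define{$K$-irreducible} if for all $x_1,x_2\in X$ and all $E_1,E_2\subset G$ with $d(E_1,E_2)>K$, some $x\in X$ agrees with $x_1$ on $E_1$ and with $x_2$ on $E_2$. It is \define{strongly irreducible} if it is $K$-irreducible for some $K$.
\end{definition}

Strong irreducibility does not depend on $S$, and it passes to finite products. By compactness it suffices to consider finite sets $E_1,E_2$, and a decreasing intersection of $K$-irreducible subshifts is a $K$-irreducible subshift.

\subsection{Colorings and grids}

We shall use the greedy coloring algorithm in the following form.

\begin{lemma}\label{lem:greedy}
In a countable graph whose degrees are smaller than $|A|$, every proper $A$-coloring of an induced subgraph extends to a proper $A$-coloring of the whole graph.
\end{lemma}

\begin{proof}
Treat the remaining vertices one at a time, giving each a color which none of its neighbors has yet received.
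\end{proof}

A \define{rectangle} is a product $R=I\times J$ of finite intervals of integers. Its \define{columns} are the sets $\{i\}\times J$, its \define{rows} are the sets $I\times\{s\}$, and a \define{line} is a row or a column.

Two values in $\{0,1,2\}$ are \define{compatible} unless one is $1$ and the other is $2$. Later, $1$ and $2$ will stand for the two sets being glued, and $0$ for the gap between them. A line is \define{clean} for a map $f\colon R\to\{0,1,2\}$ if it contains no zero of $f$.

\begin{lemma}\label{lem:grid}
Suppose that $f\colon R\to\{0,1,2\}$ takes compatible values at consecutive points of every line, and that it has a clean row and a clean column. Then $f$ is constant on the union of all clean lines.
\end{lemma}

\begin{proof}
The map $f$ is constant on each clean line, and every row meets every column.
\end{proof}

\section{Sheets, tokens and certificates}\label{sec:cert}

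In this section and the next one, $G$ satisfies the hypothesis of Theorem~\ref{thm:A}.

\begin{lemma}\label{lem:az}
There are $a,z\in G$ and a homomorphism $\varphi\colon G\to\ZZ$ such that $z$ is central, $\langle a,z\rangle\cong\ZZ^2$, and
\[ uau^{-1}=az^{\varphi(u)}\qquad\text{for every }u\in G.\]
\end{lemma}

\begin{proof}
Let $Z_2$ be the second center. The commutator map $G\times Z_2\to Z(G)$ is a homomorphism in each variable, so $Z_2/Z(G)$ embeds in $Z(G)^S$. As $Z_2$ is not a torsion group, neither is $Z(G)$. Let $z\in Z(G)$ have infinite order.

If $Z(G)/\langle z\rangle$ has an element of infinite order, we take a lift $a$ of it and $\varphi=0$. Otherwise, since $Z_2$ contains $\ZZ^2$, we may choose $a\in Z_2$ which has infinite order modulo $\langle z\rangle$. The commutators of $a$ with the finitely many generators have finite order modulo $\langle z\rangle$. After replacing $a$ by a power, they lie in $\langle z\rangle$. Then $u\mapsto a^{-1}uau^{-1}$ is a homomorphism from $G$ to $\langle z\rangle$.
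\end{proof}

We enlarge $S$ so that it contains $a$ and $z$, and let $\kappa$ be the maximum of $|\varphi|$ on $S$. Two elements $u,v\in G$ are \define{$r$-close} if $v=ua^mz^t$ with $|m|,|t|\leq r$. This relation is symmetric and invariant under left multiplication.

\subsection{Sheets}

\begin{definition}
A \define{shape} is a tuple $\Sigma=(w,\ell,W,L,P,Q)$, where $w\colon\ZZ\to G$ is a path with $w(0)=1$ and the other entries are positive integers with $W\geq P$ and $L\geq 2Q$. Its rectangle is $R=[-W,W]\times[-L,L]$. The \define{sheet} of shape $\Sigma$ based at $h\in G$ is the map
\[ c_h\colon R\to G,\qquad c_h(i,s)=h\,w(i)\,z^s .\]
\end{definition}

A sheet need not be injective. As $z$ is central, it sends consecutive points of a line to adjacent elements. The numbers $P$ and $Q$ will be thresholds for columns and rows respectively.

\begin{definition}
Fix a shape, two elements $h,h'\in G$ and two lines $\lambda,\lambda'$ of its rectangle. We say that $(h,\lambda)$ and $(h',\lambda')$ \define{$r$-collide} if $\lambda$ and $\lambda'$ are both rows or both columns, and there are $(i,s)\in\lambda$ and $(i',s')\in\lambda'$ such that
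\[ i\equiv i' \pmod{\ell},\qquad ss'\geq 0,\qquad c_h(i,s)\text{ and }c_{h'}(i',s')\text{ are $r$-close}.\]
\end{definition}

We now fix the shapes that will be used. Enumerate $G\setminus\{1\}$ as $g_1,g_2,\dots$, with $g_1=a$. Put $b_k=a$ if $\varphi(g_k)=0$, and $b_k=g_k$ otherwise. In both cases $\langle b_k,z\rangle$ is isomorphic to $\ZZ^2$ and centralizes $g_k$.

Choose a path $w_k(0),\dots,w_k(\ell_k)$ from $1$ to $b_k$ which passes through $g_k$, and extend it to $\ZZ$ by
\[ w_k(i+\ell_k)=b_kw_k(i).\]
We take $\ell_1=1$. Set $M_k=4\ell_k+4$, so that $M_1=8$.

Let $r_0=0$. For $j\geq 1$, the \define{square} $\Sq_j$ is the shape defined by
\[ T_j=100\,M_{j+1}(2r_{j-1}+1),\qquad r_j=2T_j,\qquad \Sq_j=(i\mapsto a^i,\,1,\,r_j,\,r_j,\,T_j,\,T_j).\]
For $k\geq1$, the \define{curtain} $\Cu_k=(w_k,\ell_k,W_k,L_k,P_k,Q_k)$ is the shape defined by
\begin{align*}
P_k&=200\,(2r_{k-1}+1), & W_k&=3\ell_kP_k,\\
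Q_k&=P_k\bigl(2r_{k-1}(\kappa W_k+1)+1\bigr), & L_k&=3Q_k.
\end{align*}

Finally, let $\mathcal G_k$ be the graph on $G$ in which $h$ is joined to $hb_k^pz^q$ whenever $|p|\leq P_k$, $|q|\leq Q_k$ and $(p,q)\neq(0,0)$. Left multiplications are automorphisms of $\mathcal G_k$, and so is right multiplication by $g_k$. A \define{$k$-net} is a maximal independent set of $\mathcal G_k$.

\subsection{Certificates}

A token starts at a point of a net. It moves to a point of the curtain based there, then to a point of a square, then to a point of a smaller square, and so on. In each sheet it reserves a line.

\begin{definition}
A \define{token} of \define{level} $k$ consists of an \define{anchor} $h\in G$ and, for each \define{stage} $j=k,k-1,\dots,1$, of a line $\lambda_j$ and a point $\xi_j\in\lambda_j$. These belong to the rectangle of the shape $\Cu_k$ if $j=k$, and of the shape $\Sq_j$ if $j<k$. For $e\in\{0,1\}$, the \define{positions} of the token are
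\[ u_k^e=hg_k^e,\qquad u_{j-1}^e=c_{u_j^e}(\xi_j)\quad(1\leq j\leq k),\]
where the sheet has the shape used at stage $j$. The pair $(u_0^0,u_0^1)$ is the \define{witness} of the token.
\end{definition}

The two positions are multiplied on the right by the same element at each stage. Therefore
\begin{equation}\label{eq:witness}
u_0^1=(hg_kh^{-1})\,u_0^0 .
\end{equation}

\begin{definition}
An \define{$n$-certificate} consists of a $k$-net $N_k$ for each $k\leq n$ and of one token of level $k$ anchored at each point of $N_k$, such that the following holds for $1\leq j\leq n$.
\begin{itemize}
\item[$(\mathrm C_j)$] If two distinct tokens both have level $j$, or both have level greater than $j$, then for each $e\in\{0,1\}$ their pairs $(u_j^e,\lambda_j)$ do not $r_{j-1}$-collide.
\end{itemize}
It \define{certifies} a configuration $x$ if $x(u_0^0)\neq x(u_0^1)$ for each of its tokens.
\end{definition}

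Notice that the two tokens in $(\mathrm C_j)$ use the same shape at stage $j$. The purpose of this condition is to keep the positions sparse.

\begin{lemma}\label{lem:sparse}
Suppose that $(\mathrm C_j)$ holds and let $e\in\{0,1\}$. A family of tokens of level at least $j$ whose positions $u_{j-1}^e$ are pairwise $r_{j-1}$-close has at most $M_j$ members.
\end{lemma}

\begin{proof}
Write $\xi_j=(i,s)$. Classify the tokens according to whether their level is $j$, whether $\lambda_j$ is a row, whether $s\geq0$, and the residue of $i$ modulo the entry $\ell$ of their shape. There are $4\ell_j+4=M_j$ classes. Two members of the family in the same class would violate $(\mathrm C_j)$.
\end{proof}

The next lemma says that certificates can be built greedily, from the last stage down to the first.

\begin{lemma}\label{lem:room}
Let $1\leq j\leq n$. Suppose that the nets $N_1,\dots,N_n$ and all lines and points of stages greater than $j$ have been chosen, and that $(\mathrm C_{j+1})$ holds if $j<n$. Suppose also that some tokens have received a line at stage $j$. Consider another token of level at least $j$, and let $P,Q$ be the thresholds of its shape at stage $j$. Then fewer than $P$ columns and fewer than $Q$ rows would make it violate $(\mathrm C_j)$ with a token which already has a line.
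\end{lemma}

\begin{proof}
Write $r=r_{j-1}$. Fix $e\in\{0,1\}$ and let $h$ be the position $u_j^e$ of our token. We count the lines which are excluded by a collision with some pair $(h',\lambda')$ belonging to another token.

\emph{The level is greater than $j$.} Both sheets have shape $\Sq_j$, so a collision forces $h'=ha^mz^t$ with $|m|,|t|\leq 2r_j+r\leq3r_j$. These elements form a union of $36$ sets of pairwise $r_j$-close elements. By Lemma~\ref{lem:sparse}, at most $36M_{j+1}$ tokens are concerned. If $\lambda'$ is the column with index $i'$, it only excludes columns whose index is within $r$ of $i'+m$, and similarly for rows. Adding over the two values of $e$, at most
\[72M_{j+1}(2r+1)<T_j\]
columns are excluded. The same bound holds for rows.

\emph{The level is $j$.} Both sheets have shape $\Cu_j$, and we omit the index $j$. A collision yields points $(i,s)$ and $(i',s')\in\lambda'$ and integers $p,m,t$ such that
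\[ i-i'=p\ell,\qquad ss'\geq0,\qquad |m|,|t|\leq r,\qquad h'w(i')z^{s'}=h\,w(i)z^{s}a^mz^t .\]
We have $w(i)w(i')^{-1}=b^p$ and $w(i)a^mw(i)^{-1}=a^mz^{m\varphi(w(i))}$. Hence
\begin{equation}\label{eq:neighbor}
h'=h\,a^m\,b^p\,z^q,\qquad\text{where } q=s-s'+t+m\varphi(w(i)).
\end{equation}
Here $|p|\leq 2W/\ell=6P$. Moreover $|s-s'|\leq L=3Q$ and
\[|t+m\varphi(w(i))|\leq r(\kappa W+1)\leq Q,\]
so $|q|\leq4Q$.

For a fixed $m$, the elements $ha^mb^pz^q$ with $|p|\leq6P$ and $|q|\leq 4Q$ are covered by $12\cdot 8=96$ cliques of $\mathcal G_j$. The element $h'$ lies in the independent set $N_jg_j^e$, and it determines its token. There are therefore at most $96(2r+1)$ possible pairs $(m,h')$.

Each pair determines $p$ and $q$ through~\eqref{eq:neighbor}, because $\langle b,z\rangle\cong\ZZ^2$. If $\lambda'$ is the column with index $i'$, the pair only excludes the column with index $i'+p\ell$. If $\lambda'$ is the row with index $s'$, the pair only excludes rows whose index is within $r(\kappa W+1)$ of $s'+q$. Adding over $e$, at most $192(2r+1)<P$ columns and at most
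\[192(2r+1)\bigl(2r(\kappa W+1)+1\bigr)<Q\]
rows are excluded.
\end{proof}

\section{Gluing certified configurations}\label{sec:glue}

\subsection{The side of a sheet}

We call a map $\sigma\colon G\to\{0,1,2\}$ \define{$r$-coherent} if it takes compatible values at any two elements which are adjacent or $r$-close. Given such a map and a shape $\Sigma=(w,\ell,W,L,P,Q)$, we define $\sigma^\Sigma\colon G\to\{0,1,2\}$ as follows.
\begin{itemize}
\item If the zeros of $\sigma\circ c_h$ meet at least $P$ columns or at least $Q$ rows, then $\sigma^\Sigma(h)=0$.
\item Otherwise $\sigma\circ c_h$ has a clean row and a clean column, and $\sigma^\Sigma(h)\in\{1,2\}$ is its value on the clean lines, which is well defined by Lemma~\ref{lem:grid}.
\end{itemize}
In the first case a token has many lines to choose from. In the second case it will keep the line it had. The following lemma ensures that lines kept from the two sides never collide.

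\begin{lemma}\label{lem:agree}
Let $\sigma$ be $r$-coherent, and let $c_h,c_{h'}$ be sheets of shape $\Sigma$. Suppose that $c_h(i,s)$ and $c_{h'}(i',s')$ are adjacent or $r$-close, for some points of the rectangle with $ss'\geq0$. Then $\sigma^\Sigma(h)$ and $\sigma^\Sigma(h')$ are compatible. In particular, this holds if $h'$ is adjacent to $h$ or lies in the image of $c_h$.
\end{lemma}

\begin{proof}
We may assume that both values are nonzero. Since $|s-s'|\leq L$, there are at least $L+1>2Q$ integers $t$ for which $s+t$ and $s'+t$ both lie in $[-L,L]$. For one of them, the row $s+t$ is clean for $\sigma\circ c_h$ and the row $s'+t$ is clean for $\sigma\circ c_{h'}$. Then
\[ \sigma^\Sigma(h)=\sigma\bigl(z^tc_h(i,s)\bigr),\qquad \sigma^\Sigma(h')=\sigma\bigl(z^tc_{h'}(i',s')\bigr),\]
because $z$ is central. The two arguments are again adjacent or $r$-close, so the values are compatible. For the last assertion take $(i',s')=(0,0)$.
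\end{proof}

\subsection{The gluing procedure}

Let $A$ be an alphabet with $17=2M_1+1$ symbols. Denote by $X_n$ the set of configurations in $A^G$ which are certified by some $n$-certificate.

\begin{proposition}\label{prop:glue}
The set $X_n$ is nonempty. If $x_1,x_2\in X_n$ and $d(E_1,E_2)>1$, then some $x\in X_n$ agrees with $x_1$ on $E_1$ and with $x_2$ on $E_2$.
\end{proposition}

\begin{proof}
We start with the second assertion. For $\nu\in\{1,2\}$, let $\mathcal C_\nu$ be an $n$-certificate of $x_\nu$, with nets $N_k^{(\nu)}$. Let $\sigma_0$ be equal to $\nu$ on $E_\nu$ and to $0$ outside $E_1\cup E_2$. It is $0$-coherent. Define recursively
\[ \sigma_j=\sigma_{j-1}^{\Sq_j},\qquad \rho_j=\sigma_{j-1}^{\Cu_j}\qquad(j\geq1).\]
The image of the sheet of shape $\Sq_j$ based at $h$ is the set of elements which are $r_j$-close to $h$. So $\sigma_j$ is $r_j$-coherent by Lemma~\ref{lem:agree}, and the recursion makes sense.

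The image of the sheet of shape $\Cu_k$ based at $h$ contains $hg_k$. It also contains every element within distance $3$ of $h$ in $\mathcal G_k$, since $hb_k^pz^q=c_h(p\ell_k,q)$. By Lemma~\ref{lem:agree},
\begin{equation}\label{eq:rho}
\rho_k(h)\text{ and }\rho_k(h')\text{ are compatible if }h'=hg_k\text{ or if }h,h'\text{ are within distance $3$ in }\mathcal G_k.
\end{equation}

\emph{Step 1: the nets.} Fix $k\leq n$. Let $B_\nu$ be the set of points of $N_k^{(\nu)}$ which are within distance $1$, in $\mathcal G_k$, of a point where $\rho_k=\nu$. By~\eqref{eq:rho}, the set $B_1\cup B_2$ is independent. Extend it to a $k$-net $N_k$. We claim that
\begin{equation}\label{eq:net}
h\in N_k\text{ and }\rho_k(h)=\nu\neq 0\quad\Longrightarrow\quad h\in N_k^{(\nu)} .
\end{equation}
Indeed, by maximality, some $h'\in N_k^{(\nu)}$ is within distance $1$ of $h$ in $\mathcal G_k$. Then $h'\in B_\nu\subset N_k$, and independence gives $h=h'$.

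\emph{Step 2: the invariant.} We construct the tokens anchored on these nets by treating the stages $j=n,\dots,1$ in turn. Consider a token of level at least $j\geq 0$ whose positions $u_j^0,u_j^1$ are known. Its two \define{sides} at stage $j$ are the numbers $\rho_j(u_j^e)$ if its level is $j$, and the numbers $\sigma_j(u_j^e)$ if its level is greater than $j$. We say that at stage $j$ the token is
\begin{itemize}
\item \define{open}, if one of its sides is $0$;
\item \define{inherited from $\mathcal C_\nu$}, if both sides are $\nu$ and $\mathcal C_\nu$ has a token with the same level, the same anchor and the same positions $u_j^0,u_j^1$. We call the latter the old token.
\end{itemize}
We shall ensure that at each stage $j$ every token of level at least $j$ is open or inherited. For tokens of level exactly $j$, this follows from~\eqref{eq:rho} and~\eqref{eq:net}. In particular it holds for $j=n$.

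\emph{Step 3: the inductive step.} Let $j\geq1$. Assume that the stages greater than $j$ have been constructed and satisfy their conditions $(\mathrm C_{j+1}),\dots,(\mathrm C_n)$, and that the invariant holds at stage $j$. For a token of level at least $j$, write
\[ f_e=\sigma_{j-1}\circ c_{u_j^e}\qquad(e\in\{0,1\}).\]
Once $\xi_j$ is chosen, the sides of the token at stage $j-1$ will be $f_0(\xi_j)$ and $f_1(\xi_j)$.

First give each inherited token the line $\lambda_j$ of its old token. Two tokens inherited from the same certificate satisfy $(\mathrm C_j)$, because their old tokens do. Two tokens inherited from different certificates also satisfy it: by Lemma~\ref{lem:agree} applied to $\sigma_{j-1}$, a collision would make their sides $1$ and $2$ compatible.

Next choose the point $\xi_j$ of each token inherited from $\mathcal C_\nu$. If $\lambda_j$ contains a zero of $f_0$ or of $f_1$, take $\xi_j$ to be such a zero. The token is then open at stage $j-1$. If not, $\lambda_j$ is clean for both maps, and so both are equal to $\nu$ on it. In this case keep the point $\xi_j$ of the old token. The token is then inherited from $\mathcal C_\nu$ at stage $j-1$.

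Finally, treat the countably many open tokens one at a time. For an open token with thresholds $P,Q$, the zeros of one of the maps $f_0,f_1$ meet at least $P$ columns or at least $Q$ rows. By Lemma~\ref{lem:room}, one of these lines causes no violation of $(\mathrm C_j)$ with the lines chosen so far. Take it as $\lambda_j$, and take a zero on it as $\xi_j$. The token is open at stage $j-1$.

Now $(\mathrm C_j)$ holds, and so does the invariant at stage $j-1$.

\emph{Step 4: the configuration.} We have obtained an $n$-certificate. Let $\mathcal W$ be the graph on $G$ whose edges are its witnesses. It has no loops by~\eqref{eq:witness}. By Lemma~\ref{lem:sparse} with $j=1$, its degrees are at most $2M_1=16$.

By the invariant at stage $0$, an edge of $\mathcal W$ with both endpoints in $E_1\cup E_2$ has both of them in the same set $E_\nu$, and it is a witness of $\mathcal C_\nu$. Hence $x_1|_{E_1}$ and $x_2|_{E_2}$ form a proper coloring of the subgraph induced on $E_1\cup E_2$. By Lemma~\ref{lem:greedy}, it extends to a proper coloring $x\in A^G$ of $\mathcal W$. This means that $x\in X_n$.

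To see that $X_n$ is nonempty, run the construction with $E_1=E_2=\varnothing$. All the maps $\sigma_j$ and $\rho_j$ vanish and every token is open at every stage, so no old certificate is needed.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

Apart from its anchor, a token of level $k$ is described by finitely many possible data, and these determine its positions relative to the anchor. We can therefore record an $n$-certificate as a configuration over a finite alphabet, by writing at each $h\in G$ the data of the tokens anchored at $h$. Being a net, satisfying $(\mathrm C_j)$ and certifying a configuration are left-invariant conditions of bounded range. So the pairs formed by a configuration and an $n$-certificate for it constitute an SFT, and its projection $X_n$ is a subshift.

By Proposition~\ref{prop:glue}, $X_n$ is $1$-irreducible. Deleting the tokens of level $n+1$ shows that $X_{n+1}\subset X_n$. Therefore
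\[ X=\bigcap_{n\geq1}X_n \]
is a $1$-irreducible subshift on $17$ symbols.

Let $x\in X$ and $k\geq 1$, and take a $k$-certificate of $x$. By maximality, the net $N_k$ contains the identity or one of its neighbors in $\mathcal G_k$. It thus contains some $h\in\langle b_k,z\rangle$, which commutes with $g_k$. By~\eqref{eq:witness}, the witness of the token of level $k$ anchored at $h$ has the form $(u,g_ku)$. So $x(u)\neq x(g_ku)$, and $g_k$ does not fix $x$. Hence $X$ is free. \qed

\section{Ends and groups of polynomial growth}\label{sec:ends}

\subsection{Proof of Theorem~\ref{thm:B}}

Let $X$ be a $K$-irreducible $G$-subshift. By Stallings' theorem~\cite{Sta}, $G$ acts on a tree without inversions, with finite edge stabilizers and without a global fixed vertex. As $G$ is finitely generated, some $\theta\in G$ fixes no vertex, and therefore translates along an axis~\cite[Section I.6]{Ser}.

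Remove an edge of the axis, and consider the half-tree towards which $\theta$ translates. Fix a vertex $o$, and let $U$ be the set of $u\in G$ such that $uo$ lies in this half-tree. Then
\[ \theta U\subset U,\qquad\bigcap_{n\in\ZZ}\theta^nU=\varnothing,\qquad\bigcup_{n\in\ZZ}\theta^nU=G .\]
If $u\in U$ and $uv\notin U$ with $v\in S$, then $u^{-1}$ sends the removed edge into the segment $[o,vo]$. Edge stabilizers are finite, so there are finitely many such $u$. Consequently, the set $\Delta$ of elements whose ball of radius $K$ meets both $U$ and $G\setminus U$ is finite. The sets $U_1=U\setminus\Delta$ and $U_2=G\setminus(U\cup\Delta)$ satisfy $d(U_1,U_2)>K$.

We first find a synchronizing pattern, as in~\cite{Ber}. For patterns $\pi_1,\pi_2$ of $X$ with finite supports in $U_1$ and $U_2$ respectively, let
\[\Phi(\pi_1,\pi_2)=\{x|_\Delta : x\in X\text{ extends }\pi_1\text{ and }\pi_2\}.\]
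This set is finite and nonempty. Choose $\pi_1,\pi_2$ so that it has the least possible size, and pick $\omega\in\Phi(\pi_1,\pi_2)$. Let $\pi$ be the union of $\pi_1,\omega,\pi_2$, and let $F$ be its support. By minimality, replacing $\pi_1,\pi_2$ by larger patterns of $X$ supported in $U_1,U_2$ does not change $\Phi$. Compactness then gives:
\begin{itemize}
\item[$(*)$] If $x_1,x_2\in X$ both extend $\pi$, then the configuration equal to $x_1$ on $U$ and to $x_2$ on $G\setminus U$ belongs to $X$.
\end{itemize}

Now let $x_0\in X$ and let $D\subset G$ be finite. Choose $m$ such that $\theta^mD\subset U$ and $d(\theta^mD,F)>K$. Then choose a positive power $\gamma$ of $\theta$ such that
\[\gamma F\subset U,\qquad \theta^mD\cap\gamma U=\varnothing,\qquad d(\gamma F,F\cup\theta^mD)>K .\]
By $K$-irreducibility, some $y\in X$ extends $\pi$ and $\gamma\pi$ and agrees with $\theta^mx_0$ on $\theta^mD$. The sets $\gamma^nU\setminus\gamma^{n+1}U$, for $n\in\ZZ$, partition $G$. Let $x$ be equal to $\gamma^ny$ on the $n$-th of them. Then $\gamma x=x$.

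To see that $x\in X$, fix $n_0\in\ZZ$ and put $y_{n_0}=\gamma^{n_0}y$. For $n\geq n_0$, let $y_{n+1}$ be equal to $\gamma^{n+1}y$ on $\gamma^{n+1}U$ and to $y_n$ elsewhere. The configuration $y_n$ agrees with $\gamma^ny$ on $\gamma^nU$, which contains $\gamma^{n+1}F$. So both $y_n$ and $\gamma^{n+1}y$ extend $\gamma^{n+1}\pi$. By induction and a translate of $(*)$, every $y_n$ lies in $X$.

Since $y_n$ agrees with $x$ on $\gamma^{n_0}U\setminus\gamma^{n+1}U$, letting $n_0\to-\infty$ and $n\to\infty$ gives $x\in X$. The configuration $\theta^{-m}x$ agrees with $x_0$ on $D$ and is fixed by $\gamma$, which has infinite order. \qed

\subsection{Proof of Theorem~\ref{thm:C}}

An infinite virtually cyclic group has two ends, so by Theorem~\ref{thm:B} it has no free strongly irreducible subshift.

Let $G$ have polynomial growth and not be virtually cyclic. By Gromov's theorem~\cite{Gro}, it has a torsion-free nilpotent subgroup $H$ of finite index, and $H$ is not cyclic. If $H$ is abelian, it contains $\ZZ^2$. Otherwise $Z(H)$ and the center of $H/Z(H)$ are both nontrivial and torsion-free~\cite[Chapter 1]{Seg}. In both cases the second center of $H$ contains $\ZZ^2$, and Theorem~\ref{thm:A} provides a free strongly irreducible subshift $Y\subset A^H$. Let
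\[ X'=\{x\in A^G:(u^{-1}x)|_H\in Y\text{ for every }u\in G\}.\]
A configuration of $X'$ is an independent choice of a configuration of $Y$ on each left coset of $H$. Gluing on each coset separately shows that $X'$ is strongly irreducible. An element of infinite order has a nontrivial power in $H$, so it fixes no point of $X'$.

It remains to deal with torsion. A virtually polycyclic group has finitely many conjugacy classes of finite subgroups~\cite[Chapter 8]{Seg}. Thus there is a finite set $F\subset G\setminus\{1\}$ which contains a conjugate of every nontrivial element of finite order. On an alphabet $B$ with $2|F|+1$ symbols, let
\[X''=\{x\in B^G : x(u)\neq x(uf)\text{ for all }u\in G\text{ and }f\in F\}.\]
By Lemma~\ref{lem:greedy}, this is a strongly irreducible subshift. If $ufu^{-1}$ fixed some $x\in X''$, we would have $x(uf)=x(u)$, which is excluded. Hence $X'\times X''$ is free and strongly irreducible. \qed

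\section{Sofic examples and torsion examples}\label{sec:examples}

The following observation, which is standard for $\ZZ^d$, shows that on a nilpotent group the subshifts of Theorem~\ref{thm:A} cannot be of finite type.

\begin{remark}\label{rem:sft}
If there is an epimorphism $\chi\colon G\to\ZZ$, then no strongly irreducible $G$-SFT $X$ is free. Indeed, let $r$ bound the variation of $\chi$ on the supports of the forbidden patterns, and put $V=\chi^{-1}([0,r])$. Take $x_0\in X$, and take $\gamma$ with $\chi(\gamma)$ large. Some $y\in X$ agrees with $x_0$ on $V$ and with $\gamma x_0$ on $\gamma V$. Let $x$ be equal to $\gamma^ny$ where $n\chi(\gamma)\leq\chi<(n+1)\chi(\gamma)$. Then $x$ also agrees with $\gamma^ny$ on $\gamma^{n+1}V$. So $x$ contains no forbidden pattern, and it is fixed by $\gamma$.
\end{remark}

Our subshifts can nevertheless be factors of SFTs. On a group with decidable word problem, a subshift is \define{effective} if the patterns which do not occur in it form a recursively enumerable set.

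\begin{proposition}\label{prop:effective}
If $G$ has decidable word problem, the subshift of Theorem~\ref{thm:A} can be taken to be effective.
\end{proposition}

\begin{proof}
We may enumerate $G\setminus\{1\}$ computably. The elements $b_k$, the paths $w_k$ and all the shapes can then be computed. So can the local rules of the SFT which projects onto $X_n$, uniformly in $n$. By compactness, a pattern does not occur in $X$ if and only if, for some $n$ and some ball containing its support, it is not the projection of the restriction of a pattern on that ball which obeys these rules. This condition is semi-decidable.
\end{proof}

\begin{corollary}
Let $H_1,H_2$ be finitely generated nonamenable groups with decidable word problem. Then $\ZZ^2\times H_1\times H_2$ carries a free strongly irreducible sofic subshift, which is not a factor of any strongly irreducible SFT.
\end{corollary}

\begin{proof}
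Let $X$ be given by Proposition~\ref{prop:effective}. On a group with decidable word problem, an effective subshift is conjugate to a computable action on an effectively closed subset of the Cantor space~\cite[Section 3.3]{BCR}. For a direct product of two finitely generated nonamenable groups, here $\ZZ^2\times H_1$ and $H_2$, every such action is a factor of an SFT~\cite{BSS}. Hence $X$ is sofic. Every extension of $X$ is free, so the last assertion follows from Remark~\ref{rem:sft}.
\end{proof}

The hypothesis of Theorem~\ref{thm:A} is not necessary. For torsion groups there is a different source of examples.

\begin{proposition}\label{prop:torsion}
Let $G$ be a finitely generated torsion group. Suppose that $G=\widetilde G/C$, where $C$ is a finite central subgroup, and that no element of prime order in $G$ has a lift of the same order. Then $G$ carries a free strongly irreducible subshift.
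\end{proposition}

\begin{proof}
Fix a lift $\tilde v$ of each $v\in S$. To a set-theoretic section $f\colon G\to\widetilde G$ we associate the configuration $x_f\in(C^S)^G$ given by
\[x_f(u)(v)=f(uv)^{-1}f(u)\,\tilde v .\]
If $\tilde\gamma$ lifts $\gamma$, then $\gamma x_f=x_{f'}$ for the section $f'(u)=\tilde\gamma f(\gamma^{-1}u)$. The space of sections is compact, so the configurations $x_f$ form a subshift. It is $2$-irreducible, because the values of $f$ can be chosen independently and $x_f(u)$ only depends on those at elements adjacent to $u$.

As $S$ generates $G$, the configuration $x_f$ determines $f$ up to multiplication by a constant in $C$. So if $\gamma$ fixes $x_f$, it has a lift $\tilde\gamma$ with $\tilde\gamma f(u)=f(\gamma u)$ for all $u$, and this lift has the same order as $\gamma$. Since every nontrivial subgroup of $G$ has an element of prime order, all stabilizers are trivial.
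\end{proof}

\begin{example}
For $m\geq2$ and odd $n\geq665$, Adian~\cite[Chapter VII]{Adi} constructed a torsion-free central extension of the free Burnside group $B(m,n)$ by an infinite cyclic group $\langle c\rangle$. Let $\widetilde G$ be its quotient by $\langle c^n\rangle$. The preimage of a subgroup of prime order $p$ is infinite cyclic in Adian's group, and hence cyclic of order $pn$ in $\widetilde G$. Since $p$ divides $n$, its elements of order $p$ lie in the kernel. By Proposition~\ref{prop:torsion}, $B(m,n)$ carries a free strongly irreducible subshift.
\end{example}

The proof of Theorem~\ref{thm:A} uses that every element is centralized by a copy of $\ZZ^2$. It also uses, in~\eqref{eq:neighbor}, that the number of curtains which can collide with a given one does not grow with their width. The first property fails in hyperbolic surface groups and in lattices of $\mathrm{Sol}$, and the second fails in $F_2\times\ZZ$. We do not know the answer to the following question for any of these groups.

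\begin{question}
Does every one-ended finitely generated group carry a free strongly irreducible subshift?
\end{question}

\end{document}
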